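\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,esint}

\newcommand{\B}{\mathbb{B}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dup}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The atoms of Bergman spaces on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A36, 42C15, 43A15; Secondary 22E46, 46B09}
\keywords{Bergman spaces, atomic decompositions, coorbit spaces, local lemma}

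\begin{abstract}
We determine the holomorphic functions whose translates under $\mathrm{SU}(n,1)$ give atomic decompositions of the Bergman space $\cA^p_\alpha$, $1\le p<\infty$, when the parameter of the representation exceeds $n+2(\alpha+1)/p$. They are the nonzero functions in $\cA^p_\alpha$ if $p\le2$, and those in $\cA^p_\alpha\cap\cA^2_{2(\alpha+1)/p-1}$ if $p>2$. The threshold is sharp: below it a nonzero sum of two atoms need not be an atom.
\end{abstract}

\maketitle

\section{Introduction}

Coorbit theory \cite{FG} expands the elements of a function space in translates of a single vector, the atom. For Bergman spaces the classical atom is the constant function, whose translates are the reproducing kernels used by Coifman and Rochberg \cite{CR}. Christensen, Gr\"ochenig and \'Olafsson \cite[Theorem 3.17]{CGO} showed that on the unit ball one may use any nonzero smooth vector of a holomorphic discrete series representation with rational parameter. For the disc see also Pap \cite{Pap}. Rationality was removed in \cite{CDO}, and bounded symmetric domains were treated in \cite{CO}. The atoms in \cite{CGO,CDO,CO} are smooth vectors, and in particular bounded. The abstract theory \cite{FG,RVV,VV} admits rougher atoms, provided that a matrix coefficient is integrable in the sense of Wiener amalgams.

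All these conditions are only sufficient. A complete answer is known in Hilbert space. By the discretization theorem of Freeman and Speegle \cite{FS}, which rests on \cite{MSS} and was refined by Bownik \cite{Bo}, every nonzero vector of a discrete series representation generates a frame. Our aim is a necessary and sufficient condition for all $1\le p<\infty$.

Let $G=\mathrm{SU}(n,1)$ act on the unit ball $\B$ with origin $o$, and put $\delta(z)=1-|z|^2$. The space $\cA^p_\alpha$ consists of the holomorphic functions with $\int|f|^p\delta^\alpha\,dv<\infty$. Throughout,
\[
1\le p<\infty,\qquad \alpha>-1,\qquad \tau=\frac{\alpha+1}{p},\qquad \tau'=\sigma-n-\tau>0 .
\]
This is the range $-1<\alpha<p(\sigma-n)-1$ of \cite{CGO}, with $\sigma$ real. For $x\in G$ and $w=x\cdot o$ set
\[
\pi(x)f(z)=\frac{\delta(w)^{\sigma/2}}{(1-\dup zw)^{\sigma}}\,f(x^{-1}z),\qquad f_x=\delta(w)^{\sigma/2-\tau}\pi(x)f .
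\]
Up to unimodular factors, $\pi$ is the representation $\pi_\sigma$ of \cite{CGO}.

A set $X\subseteq G$ is \emph{relatively separated} if the left translates of a compact neighborhood contain boundedly many of its points. It is \emph{$U$-dense} if $XU=G$. We give sequences on $X$ the norm $\|c\|=(\sum|c_x|^p\delta(x\cdot o)^n)^{1/p}$. The pair $(\zeta,X)$ is an \emph{atomic decomposition} if the synthesis operator
\[
T_Xc=\sum_{x\in X}c_x\zeta_x
\]
is bounded into $\cA^p_\alpha$ and has a bounded linear right inverse. After rescaling the coefficients, this is the conclusion of \cite[Theorem 3.17(B)]{CGO}. We call a holomorphic function $\zeta$ an \emph{atom} if, for every neighborhood $U$ of the identity, $(\zeta,X)$ is an atomic decomposition for some relatively separated $U$-dense set $X$. Put
\[
Y=\cA^p_\alpha\quad\text{if }p\le2,\qquad\qquad Y=\cA^p_\alpha\cap\cA^2_{2\tau-1}\quad\text{if }p>2 .
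\]

\begin{theorem}\label{main}
Let $\sigma>n+2\tau$. A holomorphic function is an atom if and only if it is a nonzero element of $Y$.
\end{theorem}

The representation is isometric on $\cA^p_\alpha$ when $\sigma=2\tau+2n/p$. So in this case, for $1\le p<2$, \emph{every nonzero function in $\cA^p_\alpha$ is an atom}. For smaller $\sigma$, no vector space describes the atoms.

\begin{theorem}\label{below}
Let $n+\tau<\sigma<n+2\tau$. There are two atoms whose sum is a nonzero element of $Y$ and is not an atom.
\end{theorem}

In Theorem \ref{main} the set $X$ is adapted to $\zeta$. If every sufficiently dense set is to work, as in \cite{CGO}, then we obtain the optimal rate of growth.

\begin{theorem}\label{growth}
Let $\sigma>n+\tau$ and $t_0=\min(\tau,\tau')$. If $\zeta\ne0$ is holomorphic and $|\zeta|\le C\delta^{-t}$ for some $t<t_0$, then there is a neighborhood $U$ such that $(\zeta,X)$ is an atomic decomposition for every relatively separated $U$-dense set $X$. On the other hand, some nonzero holomorphic function with $|\zeta|\le C\delta^{-t_0}$ is not an atom.
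\end{theorem}

We do not characterize the atoms at the single value $\sigma=n+2\tau$. For $p=2$ this is the unitary case, to which \cite{FS,Bo} apply.

The main difficulty is to make $T_X$ bounded. Each dyadic boundary layer of $\zeta$ gives a bounded operator, but the norms of these operators are not summable. We choose the points of $X$ one generation at a time, so that the layers cancel as independent random variables do in Rosenthal's inequality \cite{Ros}. This explains the second condition for $p>2$. We apply the Lov\'asz local lemma to subsets of summands, as in work on column-sparse packing (see \cite{HS}). Rounding and counting at each threshold is familiar from the discretization of $L^p$-norms \cite{BLM}, and Dai and Kosov \cite{DK} combine it with the local lemma.

Section 2 collects the estimates on the ball. Section 3 proves the selection theorem. In Section 4 we derive the three theorems above.

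\section{Bergman spaces on the unit ball}

\subsection{Notation and integral estimates}

Let $K$ be the stabilizer of $o$; it acts on $\B$ by all unitary maps. Let $\Sp$ be the unit sphere, $d\mu=dv/\delta$ and $q=\min(p,2)$, and let $p'$ be the conjugate exponent of $p$. For $1\le r\le\infty$ let $\cB_r$ be the space of holomorphic functions with
\[
\|f\|_r=\|\delta^\tau f\|_{L^r(\mu)}<\infty .
\]
Then $\cA^p_\alpha=\cB_p$ and $Y=\cB_p\cap\cB_q$. For $t\ge0$ let $\cG_t$ be the space of holomorphic functions with norm $\sup\delta^t|f|$. Balls and distances in $\B$ refer to the Bergman metric. A ball of fixed radius about $w$ has $\mu$-measure $\asymp\delta(w)^n$.

For $w=x\cdot o$, $u=x^{-1}\cdot o$ and $z'=x^{-1}z$, the standard identities \cite[Chapter 1]{Zhu} give $\delta(u)=\delta(w)$ and
\begin{equation}\label{geom}
\delta(z')=\frac{\delta(z)\delta(w)}{|1-\dup zw|^2},\qquad
|1-\dup{z'}u|=\frac{\delta(w)}{|1-\dup zw|},\qquad
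\frac{d\mu(z)}{\delta(z)^n}=\frac{d\mu(z')}{\delta(z')^n}.
\end{equation}
Hence
\begin{equation}\label{size}
|\delta^\tau f_x|(z)=\Big(\frac{\delta(w)}{|1-\dup zw|}\Big)^{\sigma-2\tau}|\delta^\tau f|(z'),
\end{equation}
and for measurable $E\subseteq\B$
\begin{equation}\label{change}
\int_{xE}|\delta^\tau f_x|^r\,d\mu=\delta(u)^n\int_E|\delta^\tau f|^r(z')\,|1-\dup{z'}u|^{r(\sigma-2\tau)-2n}\,d\mu(z').
\end{equation}
The operators $\pi(h)$, with $h$ in a compact set, are uniformly bounded on each $\cB_r$ and $\cG_t$. For such $h$ we have $(\pi(h)f)_x=\lambda f_{xh}$ with a scalar $|\lambda|\asymp1$.

For $s,t>0$ put
\[
\Gamma_{s,t}(z,w)=\frac{\delta(z)^s\delta(w)^t}{|1-\dup zw|^{n+s+t}} .
\]
By the Forelli--Rudin estimate \cite[Theorem 1.12]{Zhu}, the $\mu$-integral of $\Gamma_{s,t}$ in either variable is bounded. Moreover, $\Gamma_{s,t}$ changes by a bounded factor when $w$ moves a bounded distance. So for a relatively separated family $(w_i)$ in $\B$, Schur's test gives
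\begin{equation}\label{schur}
\sum_i\delta(w_i)^n\Gamma_{s,t}(z,w_i)\le C,\qquad
\Big\|\sum_i|c_i|\delta(w_i)^n\Gamma_{s,t}(\cdot,w_i)\Big\|_{L^p(\mu)}\le C\|c\| .
\end{equation}
If $|f|\le\delta^{-t}$, then $|\delta^\tau f_x|\le\delta(w)^n\Gamma_{\tau-t,\tau'-t}(\cdot,w)$ by \eqref{geom}. This proves the following lemma.

\begin{lemma}\label{abs}
If $0\le t<t_0$ and $(x_i)$ is relatively separated in $G$, then for all $f^i\in\cG_t$
\[
\Big\|\sum_ic_i(f^i)_{x_i}\Big\|_p\le C\|c\|\sup_i\|f^i\|_{\cG_t}.
\]
\end{lemma}

\begin{lemma}\label{split}
Let $p>1$ and $\|\eta\|_Y\le1$. Then $\eta=\eta'+\eta''$ with holomorphic functions satisfying
\[
\|\eta'\|_1+\|\eta'\|_p+\|\eta''\|_q+\|\eta''\|_\infty\le C .
\]
\end{lemma}

\begin{proof}
The Bergman projection $P$ onto $\cA^2_{2\tau-1}$ reproduces the functions in $\cB_p\subseteq\cA^1_{2\tau-1}$. The kernel of $\delta^\tau P\delta^{-\tau}$ with respect to $\mu$ is bounded by $C\Gamma_{\tau,\tau}$, so this operator is bounded on $L^r(\mu)$ for $1\le r\le\infty$. Take $\eta'=P(\eta1_{\{\delta^\tau|\eta|>1\}})$.
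\end{proof}

\subsection{Shells and cubes}

Fix $\rho>0$ so small that $\kappa=\rho^{-n}\ge32^p$ and $96\sqrt\rho\le1$. For $m\ge0$ let
\[
\Omega_m=\{z:\rho^{m+1}<\delta(z)\le\rho^m\},\qquad\text{so that }\mu(\Omega_m)\asymp1 .
\]
A \emph{grid} is a nested sequence of finite Borel partitions $\cD_0=\{\Sp\},\cD_1,\dots$ of $\Sp$ such that each cube $Q\in\cD_l$ has measure $|Q|\asymp\kappa^{-l}$ and $|1-\dup\xi{\xi'}|\le C\rho^l$ for $\xi,\xi'\in Q$. We call $l$ the generation of $Q$, and regard it as part of the datum $Q$. We write $Q\subseteq P$ only if $Q$ is $P$ or one of its descendants.

We apply the theorem of Hyt\"onen and Kairema \cite[Theorem 4.1]{HK} to the metric $|1-\dup\xi{\xi'}|^{1/2}$ and renumber the generations. It gives finitely many grids such that every cap $\{\xi:|1-\dup\xi{\xi_0}|\le\rho^l\}$ lies in a cube of generation $l$ of one of them. Put
\[
Q[m]=\{z\in\Omega_m:z/|z|\in Q\},\qquad \|\phi\|_Q=\Big(\fint_{Q[m]}|\phi|^p\,d\mu\Big)^{1/p}.
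\]
The second notation is used only when $m$ is fixed.

\subsection{Random translates}

Let $y$ be a random element of $G$ whose density $\chi$ is smooth, left $K$-invariant and supported in a compact set $V$. The law of $\pi(y)\eta$ is then invariant under unitary maps of $\B$. From now on, constants may depend on $\chi$.

\begin{lemma}\label{random}
\begin{enumerate}
\item For $1\le r<\infty$ we have $\sum_m\sup_{z\in\Omega_m}\E|\delta^\tau\pi(y)\eta|^r(z)\le C\|\eta\|_r^r$.
\item If $\|\eta\|_\infty\le1$, then $y\mapsto(\delta^\tau\pi(y)\eta)(z)$ is Lipschitz on $V$ with constant $C/\delta(z)$.
\item If $\|\eta\|_\infty\le1$, then for all $m$ and $\psi$
\[
\E\Big|\int_{\Omega_m}(\delta^\tau\pi(y)\eta)\,\psi\,d\mu\Big|\le C\rho^{m\min(\tau,1/2)}\|\psi\|_{L^2(\Omega_m,\mu)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The expectation in (1) is radial, and the spherical means of $|\pi(y)\eta|^r$ increase with the radius. So the $m$-th term is at most $C\,\E\int_{\Omega_{m+1}}|\delta^\tau\pi(y)\eta|^rd\mu$, which gives (1). Part (2) follows from Cauchy's estimates.

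For (3), write $f=\pi(y)\eta=\sum f^{(k)}$ with $f^{(k)}$ homogeneous of degree $k$. Put $b_k(y)=f^{(k)}(e_1)$ and $\beta_k=\E|b_k|^2=\E\|f^{(k)}\|^2_{L^2(\Sp)}$. We claim that
\begin{equation}\label{beta}
\beta_k\le C(1+k)^{2\tau-1}.
\end{equation}
Parseval's identity on the circle of radius $1-1/N$ gives $\sum_{k\le N}|b_k(y)|^2\le CN^{2\tau}$ on $V$. For $|\omega|=1$ let $a_t$ be the one-parameter subgroup that acts on the disc spanned by $e_1$ by
\[
\lambda\mapsto\frac{\lambda+\omega\tanh t}{1+\bar\omega\lambda\tanh t}.
\]
At $t=0$, the $k$-th Taylor coefficient of $\lambda\mapsto\pi(a_t)f(\lambda e_1)$ has derivative $-\omega(k+1)b_{k+1}+\bar\omega(k-1+\sigma)b_{k-1}$. Unimodular factors do not affect $b_k\overline{b_{k+1}}$. Therefore
\[
\frac d{dt}\Big|_{t=0}(b_k\overline{b_{k+1}})(a_ty)=\omega\big[(k+\sigma)|b_k|^2-(k+1)|b_{k+1}|^2\big]+\bar\omega\,r_k(y),
\]
where $r_k$ does not depend on $\omega$. Integrate against $\chi$, move the derivative onto $\chi$, and combine the cases $\omega=1$ and $\omega=i$. We obtain
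\[
(k+1)|\beta_{k+1}-\beta_k|\le C\int_V(|b_k|^2+|b_{k+1}|^2)\,dy .
\]
So both the variation and the minimum of $\beta_k$ on $[N,2N]$ are at most $CN^{2\tau-1}$. This proves \eqref{beta}.

By invariance under the circle, the random variables $\int_\Sp f^{(k)}\psi_0$ are orthogonal for each $\psi_0\in L^2(\Sp)$. The spaces of homogeneous polynomials are also orthogonal in $L^2(\Sp)$. Hence
\[
\E\Big|\int_\Sp f(r\xi)\psi_0(\xi)\,d\xi\Big|^2\le\|\psi_0\|^2_{L^2(\Sp)}\sup_kr^{2k}\beta_k\le C(1-r)^{\min(2\tau,1)-2\tau}\|\psi_0\|_{L^2(\Sp)}^2 .
\]
Integration in $r$ gives (3).
\end{proof}

\section{Selection of the sampling points}

\subsection{A consequence of the local lemma}

Consider finitely many independent random variables $y_i$. A \emph{demand} consists of indicator functions $Z_i=Z_i(y_i)$ and an \emph{allowance} $t\ge0$. It is \emph{met} if $Z=\sum Z_i$ satisfies
\[
Z\le6\,\E Z+t .
\]
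Its \emph{price} at $i$ is $2^{-t}\E Z_i$. To \emph{forbid} an event of probability less than $1/6$ that depends on one variable is to pose the demand given by its indicator and $t=0$.

\begin{lemma}\label{LLL}
Countably many demands can be met simultaneously if their total price at each $i$ is at most $1/8$.
\end{lemma}

\begin{proof}
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. Suppose that finitely many events satisfy $\mathbb P(B)\le x_B\prod(1-x_{B'})$, where $0\le x_B<1$ and $B'$ runs over the other events that share a variable with $B$. Then with probability at least $\prod(1-x_B)$ none of them occurs.

For a given demand let $T=\lfloor6\E Z+t\rfloor+1$. For each set $I$ of $T$ indices let $B$ be the event that $Z_i=1$ for all $i\in I$, and put $x_B=2^T\mathbb P(B)$. The sum of $x_B$ over the sets $I\ni i$ is at most
\[
2^T\,\E Z_i\,\frac{(\E Z)^{T-1}}{(T-1)!}\le4\cdot2^{-T}e^{4\E Z}\,\E Z_i\le4\cdot2^{-t}\,\E Z_i .
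\]
Summing over all demands, we get at most $1/2$ for each $i$. Thus $\prod(1-x_{B'})\ge2^{-T}$, and the local lemma applies to every finite subfamily. If there are $N$ variables, the resulting probability is at least $2^{-N}$. Continuity of measure completes the proof.
\end{proof}

\subsection{Random arrays}

An \emph{array} consists of a grid and of random functions $F_Q=F_Q(y_Q)$, where the $y_Q$ are independent and only finitely many $F_Q$ are nonzero. For $Q\in\cD_l$ we require that $F_Q$ be supported in $\bigcup_{j\ge0}Q[l+j]$, and we call $j$ the \emph{height}. We use two types.
\begin{itemize}
\item For \emph{type I}, put $A_Q=|F_Q|+|F_Q|^p$.
\item For \emph{type II}, assume $p>1$ and $|F_Q|\le1$, and put $A_Q=|F_Q|^q$.
\end{itemize}
Fix constants $C_0,\theta>0$. The array has \emph{parameter} $\eps$ if
\begin{itemize}
\item[(a)] $\E A_Q\le\gamma_j$ on $Q[l+j]$, for a sequence with $\sum\gamma_j\le\eps^2$,
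\end{itemize}
and if, for type II, the following also hold:
\begin{itemize}
\item[(b)] $F_Q=0$ at height $j$ unless $j\ge1/\eps$ and $\lfloor j^{2/3}\rfloor$ has a prescribed parity.
\item[(c)] $\E\big|\fint_{Q[l+j]}F_Q\psi\,d\mu\big|\le C_0e^{-\theta j}\big(\fint_{Q[l+j]}|\psi|^{p'}d\mu\big)^{1/p'}$ for all $\psi$.
\item[(d)] For $0<s\le1$, the possible restrictions of $F_Q$ to $Q[l+j]$ have an $s$-net in the supremum norm with at most $(e^j/s)^{C_0}$ elements.
\end{itemize}

We fix the variables one generation at a time, starting with the deepest and ending with generation $0$. At each step we pose demands on the current generation. They may depend on the values already fixed.

\begin{proposition}\label{array}
There are $\eps_0,C>0$ with the following property. For an array with parameter $\eps\le\eps_0$ one can pose demands, of total price at most $C\eps$ at each variable, such that if they are all met, then for all scalars $c_Q$
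\begin{equation}\label{goal}
\int\Big|\sum_Qc_QF_Q\Big|^pd\mu\le C\sum_Q|c_Q|^p|Q| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: weights.} Let $B_Q=\min(1,A_Q)$, and let $N_l$ be the sum of the $B_Q$ over all generations deeper than $l$. Put
\[
H_l=e^{pN_l},\qquad W_l=2-e^{-N_l},\qquad D_{Q,m}=\fint_{Q[m]}A_QH_l\,d\mu\quad(Q\in\cD_l,\ m\ge l).
\]
The weights $H_l$ and $W_l$ are known when generation $l$ is to be chosen. We shall maintain
\begin{equation}\label{H}
\fint_{Q[m]}H_l\,d\mu\le2\qquad(Q\in\cD_l,\ m\ge l),
\end{equation}
which is trivial for the deepest generation.

Assume \eqref{H} for $l$, so that $\E D_{Q,m}\le2\gamma_{m-l}$. Forbid the events $\sum_mD_{Q,m}>\eps$, at price at most $2\eps$. Further, for $k,s\ge1$, $m\ge l$ and $P\in\cD_{l-k}$, pose the demand
\[
Z=\#\{Q\in\cD_l:Q\subseteq P,\ D_{Q,m}>2^{-s}\eps\},\qquad t=k+2s .
\]
By Markov's inequality, their total price at $Q$ is at most $\sum_{k,s,m}2^{-k-s}\cdot2\gamma_{m-l}/\eps\le2\eps$. The sum $\sum_{s\ge1}2^{-s}\eps1_{\{D>2^{-s}\eps\}}$ is at most $2D$, and it is at least $D$ when $0\le D\le\eps$. So if the demands are met, then
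\[
\sum_{Q\in\cD_l,\ Q\subseteq P}D_{Q,m}\le C\kappa^k\gamma_{m-l}+(k+4)\eps .
\]
On $Q[m]$ we have $H_{l-1}-H_l\le e^pA_QH_l$. Thus, if $P\in\cD_{l'}$ and the demands of all deeper generations were met,
\[
\fint_{P[m]}H_{l'}\,d\mu\le1+C\sum_{k=1}^{m-l'}\big(\gamma_{m-l'-k}+(k+4)\kappa^{-k}\eps\big)\le1+C\eps\le2 .
\]
This is \eqref{H} for $l'$.

\smallskip
\emph{Step 2: telescoping.} Let $f_l$ be the sum of the $c_QF_Q$ over generations $0,\dots,l$, with $f_l=0$ for $l<0$. Put $S_l=\sum_{Q\in\cD_l}|c_Q|^p|Q|$, with $S_l=0$ for $l<0$, and $J(a)=|a|^{p-2}\bar a$. We use the elementary inequalities
\begin{align*}
|a+b|^p&\le|a|^p+C(|a|^{p-1}|b|+|b|^p),\\
|a+b|^p&\le|a|^p+p\re(J(a)b)+C(|a|^{p-q}|b|^q+|b|^p)\qquad(p>1),
\end{align*}
for types I and II respectively. Let $\vartheta=e^{-N_l}/4$. For $1\le r\le p$, Young's inequality gives $C|a|^{p-r}|b|^r\le\vartheta|a|^p+C'\vartheta^{-p}|b|^p$. Apply it with $b=c_Q$ where $|F_Q|\le1$, and with $b=c_QF_Q$ elsewhere. On $Q[m]$, $Q\in\cD_l$, we obtain
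\[
|f_l|^p\le(1+\vartheta B_Q)|f_{l-1}|^p+C|c_Q|^pA_QH_l+p\re\big(J(f_{l-1})c_QF_Q\big),
\]
where the last term is omitted for type I. Now $1\le W_l\le2$ and $W_l(1+\vartheta B_Q)\le W_{l-1}$. Multiply by $W_l$, integrate and sum over $l$. For each $m$ this gives
\begin{equation}\label{tele}
M:=\max_l\int_{\Omega_m}|f_l|^pd\mu\le C\sum_Q|c_Q|^p|Q|D_{Q,m}+p\sum_QE_{Q,m},
\end{equation}
where $Q$ runs over generations at most $m$. Here $E_{Q,m}=0$ for type I, and for type II
\[
E_{Q,m}=|c_Q|\,\Big|\int_{Q[m]}W_lF_QJ(f_{l-1})\,d\mu\Big| .
\]
Since $\sum_mD_{Q,m}\le\eps$, summation over $m$ proves \eqref{goal} for type I. For type II it suffices to arrange that
\begin{equation}\label{first}
p\sum_QE_{Q,m}\le\tfrac12M+\sum_j\omega_jS_{m-j},\qquad\sum_j\omega_j\le C,
\end{equation}
with $\omega_j\ge0$ independent of $m$.

\smallskip
\emph{Step 3: good cubes.} Fix $m$, and an integer $b$ of the prescribed parity with $(b+1)^{3/2}>1/\eps$. The corresponding \emph{block} consists of the heights $j\le m$ with $\lfloor j^{2/3}\rfloor=b$; we assume that it is nonempty. Put $L=\lceil\sqrt b\,\rceil$, which is large when $\eps_0$ is small. The block has at most $2L$ heights, all comparable to $L^3$.

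Call the cubes of the generations $m-j$, with $j$ in the block, \emph{near}. Let $l_0$ be the least of these generations and $\cR=\cD_{l_0}$. The cubes of generation $l_0-k$, $k\ge L$, are \emph{far, at distance $k$}. By (b), the generations between the near and the far ones contribute nothing on $\Omega_m$. On $\Omega_m$ put $g_k=f_{l_0-k}$ and $g=g_L=f_{l_0-1}$.

Let $u\in\cD_l$ be near, and let $u=u_0,u_1,\dots,u_r$ be the chain of its near ancestors. Say that $u$ is \emph{bad} for a function $\phi\in L^p(u[m])$ if, for some scalars $a_1,\dots,a_r$,
\[
\Big|\fint_{u[m]}W_lF_u\,J\Big(\phi+\sum_{i=1}^ra_iF_{u_i}\Big)d\mu\Big|>4^{-L}\Big(\|\phi\|_u+\sum_{i=1}^r|a_i|\Big)^{p-1}.
\]
A cube $R\in\cR$ is \emph{good} for $\phi$ if no near $u\subseteq R$ is bad for $\phi$. Both notions are unchanged when $\phi$ is multiplied by a positive number.

Fix $\phi$ and all variables except $y_u$. By homogeneity, it is enough to test $J$ on the functions $s\phi/\|\phi\|_u+\sum a_iF_{u_i}$ with $s\ge0$ and $s+\sum|a_i|=1$. (Omit the first term if $\phi=0$.) These functions lie in the unit ball of $\|\cdot\|_u$. Since
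\begin{equation}\label{holder}
|J(a)-J(a')|\le C|a-a'|^{q-1}(|a|+|a'|)^{p-q},
\end{equation}
we may restrict to a net of $e^{CL^2}$ of them, at the cost of halving the threshold. By (c) and Markov's inequality, $u$ is bad with probability at most $e^{CL^2-\theta(m-l)}\le e^{-3\theta_1L^3}$, where $\theta_1>0$ is a constant.

Once the generations deeper than $l$ are fixed, badness depends only on $y_{u_0},\dots,y_{u_r}$. Let $P_i$ be its probability after $y_{u_0},\dots,y_{u_i}$ have been fixed as well. Thus $P_{-1}\le e^{-3\theta_1L^3}$ and $P_r\in\{0,1\}$. Say that $u$ \emph{jumps at $u_i$} if $P_i>e^{\theta_1L^2}P_{i-1}$. When $y_{u_i}$ is chosen, this has probability at most $e^{-\theta_1L^2}$. If $u$ never jumps, then $P_r\le e^{2\theta_1L^3}P_{-1}<1$, so $u$ is not bad.

For a near cube $Q$, let $Z_Q(\phi)$ be the indicator that some near $u\subseteq Q$ jumps at $Q$. When the generation $l$ of $Q$ is chosen, $Z_Q(\phi)$ is a function of $y_Q$ alone, and
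\begin{equation}\label{jump}
\sum_{Q\in\cD_l,\ Q\subseteq R}\E Z_Q(\phi)\le C\kappa^{2L}e^{-\theta_1L^2}\le\kappa^{-L}\qquad(R\in\cR).
\end{equation}
If $Z_Q(\phi)=0$ for all near $Q\subseteq R$, then $R$ is good for $\phi$. We forbid the events $Z_Q(0)=1$, so that every $R$ is good for $0$.

Let $c^*=\sum_{u\text{ near}}|c_u|1_{u[m]}$ and $s_R=\|g\|_R+\|c^*\|_R$. Then
\begin{equation}\label{triv}
\sum_{u\subseteq R\text{ near}}E_{u,m}\le2\int_{R[m]}c^*(|g|+c^*)^{p-1}d\mu\le C|R|s_R^p .
\end{equation}
Call $R$ \emph{regular} if it is good for some $\phi$ with $\|g-\phi\|_R\le2\cdot4^{-L}s_R$, and \emph{exceptional} otherwise. In the regular case, replace $g$ by $\phi$ in the terms $E_{u,m}$. By \eqref{holder} and H\"older's inequality, the total error is at most $C4^{-(q-1)L}|R|s_R^p$. By goodness, each near generation then contributes at most $C4^{-L}|R|s_R^p$. The regular cubes therefore contribute, in total, at most
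\begin{equation}\label{regular}
CL^{p+1}4^{-(q-1)L}\Big(M+\sum_{l\text{ near}}S_l\Big).
\end{equation}
An exceptional cube is good for $0$, so it satisfies
\begin{equation}\label{exc}
s_R\le4^L\|g\|_R .
\end{equation}

\smallskip
\emph{Step 4: there are few exceptional cubes.} The function $g$ depends on the coefficients and on variables that are not yet fixed. We approximate all its possible values in advance. Put $\epsilon_k=4^{-k-2}$.

A far cube $Q$ at distance $k$ has height at most $Ck^3$. By (d), for each integer $\nu\ge1$ the possible functions $aF_Q$ on $Q[m]$ with $|a|\le\nu\epsilon_k$ have an $\epsilon_k$-net of at most $2^{Ck^3\nu}$ elements. We call the members of these nets \emph{labels}, and give those of the $\nu$-th net the \emph{cost} $C'k^3\nu$. We add one \emph{null label}, the zero function, of cost $\kappa^{-k}$. If $C'$ is large, then
\begin{equation}\label{kraft}
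\sum_{\text{labels of }Q}2^{-\mathrm{cost}}\le1 .
\end{equation}

A \emph{cluster} $\fc$ is a labelled tree obtained as follows. Start at a far cube, the root, with the function $0$. On reaching a cube $Q$ at distance $k$, choose a label of $Q$ and add it to the current function on $Q[m]$. Call $Q$ \emph{live} if the result has $\|\cdot\|_R>4^{-k}$ for some $R\in\cR$ with $R\subseteq Q$. If $Q$ is live and $k>L$, continue at each child of $Q$; otherwise stop at $Q$.

Let $\phi_\fc$ be the function produced on the live cubes at distance $L$. Let $\cR_\fc$ be the set of those $R\in\cR$ in these cubes for which $\|\phi_\fc\|_R>1/2$. Let $t_\fc$ be the distance of the root plus the total cost of the labels used. By \eqref{kraft} and induction on the distance, the clusters with a given root at distance $k$ satisfy $\sum2^{-t_\fc}\le2^{-k}$.

For each cluster and each near generation $l$, pose the demand
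\[
Z=\sum_{R\in\cR_\fc}\ \sum_{Q\in\cD_l,\ Q\subseteq R}Z_Q(\phi_\fc),\qquad t=t_\fc .
\]
By \eqref{jump}, the demands of Steps 3 and 4 have price at most $2\kappa^{-L}$ at $Q$ for our fixed $m$. As $m$ varies, $Q$ occurs once at each height $j$, and $L\asymp j^{1/3}$. Only heights $j\ge1/(2\eps)$ occur, so the total price is at most $C\eps$. When the demands are met,
\begin{equation}\label{count}
\#\{R\in\cR_\fc:R\text{ is not good for }\phi_\fc\}\le2L\big(6\kappa^{-L}\#\cR_\fc+t_\fc\big).
\end{equation}

Now let all variables and coefficients be given. For a far cube $Q$ at distance $k$, let $h_Q$ be the null label if $|c_Q|\le\epsilon_k$. Otherwise let $h_Q$ be a label of cost at most $Ck^3|c_Q|/\epsilon_k$ within $\epsilon_k$ of $c_QF_Q$. Define $\phi_k$ for decreasing $k\ge L$, starting from $\phi_k=0$ for $k>l_0$. On $Q[m]$ put $\phi_k=\phi_{k+1}+h_Q$ if this function makes $Q$ live, and $\phi_k=0$ otherwise. The errors add up to
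\[
\|\phi_{k+1}+h_Q-g_k\|_R\le\sum_{i\ge k}\epsilon_i+\sum_{i>k}4^{-i}<\tfrac12\,4^{-k},\qquad\|\phi_L-g\|_R<2\cdot4^{-L}.
\]
In particular, a live cube at distance $k$ contains some $R\in\cR$ with $\|g_k\|_R>\epsilon_k$.

The live cubes without a live parent are the roots of disjoint clusters, and their labels are not null. Every null label in these clusters belongs to a child of a live cube. All $R\in\cR_\fc$ satisfy $\|g\|_R>1/4$. An exceptional $R$ with $\|g\|_R>1$ lies in one of the sets $\cR_\fc$ and is not good for $\phi_\fc$.

Sum \eqref{count} over these clusters, and apply the result to the coefficients $c_Q/\lambda$, which have the same exceptional cubes. For every $\lambda>0$ we get
\[
\#\{R\text{ exceptional}:\|g\|_R>\lambda\}\le CL\sum_{k\ge L}\bigg(\kappa^{-k}\#\{R:\|g_k\|_R>\epsilon_k\lambda\}+k^3\sum_{\substack{Q\in\cD_{l_0-k}\\|c_Q|>\epsilon_k\lambda}}\frac{|c_Q|}{\epsilon_k\lambda}\bigg).
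\]
Multiply by $\kappa^{-l_0}\lambda^{p-1}$ and integrate in $\lambda$. Since $p>1$, this gives
\[
\sum_{R\text{ exceptional}}|R|\,\|g\|_R^p\le CL\sum_{k\ge L}k^34^{pk}\kappa^{-k}(M+S_{l_0-k}).
\]
By \eqref{triv}, \eqref{exc} and $\kappa\ge32^p$, the exceptional cubes contribute at most
\begin{equation}\label{exctotal}
C\sum_{k\ge L}k^42^{-k}(M+S_{l_0-k}).
\end{equation}

Finally, add \eqref{regular} and \eqref{exctotal} over all blocks. The coefficients decay exponentially in $L\asymp\sqrt b$, so the coefficient of $M$ is at most $1/(2p)$ when $\eps_0$ is small. If $l_0>0$, then $m-l_0$ depends only on $b$, and if $l_0=0$, then $S_{l_0-k}=0$. The coefficients of the $S_{m-j}$ therefore have a summable majorant independent of $m$. This is \eqref{first}.
\end{proof}

\subsection{The selection theorem}

\begin{theorem}\label{select}
Let $\sigma>n+2\tau$, and let $(x_i)$ be relatively separated in $G$. There are constants $C_1,C_2,\dots$ with the following property. For every finite list $\eta_1,\dots,\eta_N\in Y$ there are $y_i\in V$ such that
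\[
\Big\|\sum_ic_i\,(\pi(y_i)\eta_\nu)_{x_i}\Big\|_p\le C_\nu\|\eta_\nu\|_Y\|c\|\qquad(1\le\nu\le N)
\]
for all finitely supported sequences $c$.
\end{theorem}

\begin{proof}
Normalize $\|\eta_\nu\|_Y=1$. By the compactness of $V$ and a diagonal argument, it suffices to treat finitely many indices $i$, with constants independent of their number. Let the $y_i$ be independent with density $\chi$. Put $w_i=x_i\cdot o$, and define $l(i)$ by $w_i\in\Omega_{l(i)}$.

Partition $\B$ into sets $E_{i,a}$, $0\le a\le l(i)$, as follows. A point $z$ belongs to $E_{i,a}$ if $a$ is the least index with $2|1-\dup z{w_i}|\le\rho^{l(i)-a}$, and it belongs to $E_{i,l(i)}$ if there is no such index. Let $l=l(i)-a$. On $E_{i,a}$ we have $|1-\dup z{w_i}|\asymp\rho^l$ and $\delta(z)\le\rho^l$. For $l\ge1$ we also have $|1-\dup{z/|z|}{w_i/|w_i|}|\le\rho^l$. So $E_{i,a}\subseteq\bigcup_{j\ge0}Q[l+j]$ for a cube $Q=Q(i,a)$ of generation $l$ in one of our grids, which we take to contain the direction of $w_i$.

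For fixed $a$, a volume count shows that each cube belongs to at most $C\kappa^a$ indices $i$. Split the indices with $l(i)\ge a$ into at most $C\kappa^a$ \emph{classes}, such that on each class $i\mapsto Q(i,a)$ is an injection into one grid.

For a holomorphic function $\eta$ put
\[
F^\eta_{i,a}=\rho^{-a(\sigma-2\tau)}\,\delta^\tau(\pi(y_i)\eta)_{x_i}1_{E_{i,a}} .
\]
By \eqref{size}, $F^\eta_{i,a}(z)$ is a bounded deterministic function times $(\delta^\tau\pi(y_i)\eta)(z')$, where $z'=x_i^{-1}z$. At height $j$, \eqref{geom} gives
\begin{equation}\label{scale}
\delta(z')\asymp\rho^{a+j},\qquad d\mu(z)/|Q|\asymp\kappa^a\,d\mu(z').
\end{equation}

Let $\eps=\eps_{\nu,a}=\eps_1(\nu+a)^{-3}$, where $\eps_1$ is a small constant. Write $\eta_\nu=\eta'+\eta''$ as in Lemma \ref{split}; for $p=1$ take $\eta''=0$. On each class split $F^{\eta_\nu}_{i,a}$ into three arrays. The first, of type I, is $F^{\eta'}_{i,a}$ plus the part of $F^{\eta''}_{i,a}$ at heights $j<1/\eps$. The other two, of type II, make up the rest of $F^{\eta''}_{i,a}$, divided according to the parity of $\lfloor j^{2/3}\rfloor$. Multiply all three by $\eps^3/C$ with $C$ large.

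These arrays have parameter $\eps$. Indeed, by Lemma \ref{random}(1) and \eqref{scale} we can take $\sum\gamma_j\le C/\eps$ before the multiplication, so (a) holds after it. Condition (b) holds by construction. For type II only heights $j\ge1/\eps\ge(1+a)^3$ occur. Hence (d) follows from Lemma \ref{random}(2), since $V$ is a compact subset of a manifold. By Lemma \ref{random}(3) and \eqref{scale},
\[
\E\Big|\fint_{Q[l+j]}F^{\eta''}_{i,a}\psi\,d\mu\Big|\le C\kappa^{a/2}\rho^{j\min(\tau,1/2)}\Big(\fint_{Q[l+j]}|\psi|^2d\mu\Big)^{1/2}.
\]
The factor $\kappa^{a/2}$ is absorbed because $j\ge(1+a)^3$. This proves (c) for $p\le2$. For $p>2$, interpolate with the trivial bound by $C\fint|\psi|\,d\mu$. The constants $C_0$ and $\theta$ do not depend on $\nu$, $a$ or $\eps_1$.

Now fix the $y_i$ in the order of decreasing $l(i)$, which is the required order in every array. At each step, collect the demands of Proposition \ref{array} from all arrays. For given $\nu$ and $a$, each variable occurs in at most three arrays. Its total price is thus at most $C\sum_{\nu,a}\eps_{\nu,a}\le1/8$ if $\eps_1$ is small. By Lemma \ref{LLL} all demands can be met.

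By \eqref{goal} and H\"older's inequality over the classes,
\[
\Big\|\sum_ic_iF^{\eta_\nu}_{i,a}\Big\|_{L^p(\mu)}\le C(\nu+a)^9\kappa^{a/p'}\Big(\sum_i|c_i|^p\kappa^{a-l(i)}\Big)^{1/p}\le C(\nu+a)^9\kappa^a\|c\| .
\]
So we can take $C_\nu=C\sum_{a\ge0}(\nu+a)^9\rho^{a(\sigma-2\tau-n)}$, which is finite.
\end{proof}

\section{Atomic decompositions of Bergman spaces}

\subsection{Reduction to the constant function}

We use the theorem of Coifman and Rochberg \cite{CR} in the form of \cite[Theorem 3.14]{CGO}; see also \cite[Theorem 2.30]{Zhu}. There are a relatively separated, relatively dense family $(w_i)$ in $\B$ and a bounded linear map $\cC$ from $\cB_p$ to our sequence space such that
\[
f=\sum_i(\cC f)_i\,1_{x_i}\qquad(f\in\cB_p).
\]
Here $1_x$ is the normalized translate of the constant function $1$, and the $x_i$ are any elements with $x_i\cdot o=w_i$. Fix such $x_i$.

\begin{lemma}\label{perturb}
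Let $X$ be relatively separated, and suppose that $T_X$ is bounded. Let $V'\subseteq G$ be compact, and let $\psi_i$ be a linear combination, with uniformly bounded coefficients, of the $\zeta_x$ with $x\in X\cap x_iV'$. If
\[
\Big\|\sum_ic_i(\psi_i-1_{x_i})\Big\|_p\le\frac{\|c\|}{2\|\cC\|}
\]
for all $c$, then $(\zeta,X)$ is an atomic decomposition.
\end{lemma}

\begin{proof}
The map $c\mapsto\sum c_i\psi_i$ has the form $T_XS$ with $S$ bounded, and $\|I-T_XS\cC\|\le1/2$. So $S\cC(T_XS\cC)^{-1}$ is a right inverse of $T_X$.
\end{proof}

The next lemma uses a standard averaging argument for M\"obius invariant spaces; compare \cite{RT}.

\begin{lemma}\label{cyclic}
Let $\mathcal E$ be either $Y$ or the closure of the polynomials in $\cG_t$, $t>0$. If $0\ne\zeta\in\mathcal E$, then $h\mapsto\pi(h)\zeta$ is continuous into $\mathcal E$, and $1$ lies in the closed span of its range.
\end{lemma}

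\begin{proof}
Continuity follows from the density of the polynomials and the local boundedness of $\pi$. Choose $h$ such that $f=\pi(h)\zeta$ does not vanish at $o$. The constant $f(o)=\frac1{2\pi}\int_0^{2\pi}f(e^{is}\,\cdot)\,ds$ is then a limit in $\mathcal E$ of Riemann sums.
\end{proof}

\subsection{The characterization of atoms}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\ne\zeta\in Y$, and let $U$ be a neighborhood of the identity. Since $\pi(k)1=1$ for $k\in K$, we can choose the support $V$ of $\chi$ so close to $K$ that Lemma \ref{abs} gives
\[
\Big\|\sum_ic_i(\pi(y_i)1-1)_{x_i}\Big\|_p\le\frac{\|c\|}{4\|\cC\|}\qquad\text{for all }y_i\in V .
\]
By Lemma \ref{cyclic} there are $\eta_\nu=\pi(h_\nu)\zeta$ and scalars $b_\nu$, $2\le\nu\le N$, such that $\eta_1=1-\sum_{\nu\ge2}b_\nu\eta_\nu$ satisfies $C_1\|\eta_1\|_Y\le1/(4\|\cC\|)$. Choose a compact set $V_0$ with $\bigcup x_iV_0=G$. After adding terms with $b_\nu=0$, we may assume that $V^{-1}V_0\subseteq\bigcup h_\nu U$.

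Take $y_i$ from Theorem \ref{select}, and put $X=\{x_iy_ih_\nu\}$. This set is relatively separated and $U$-dense. The function $(\pi(y_i)\eta_\nu)_{x_i}$ is a multiple of $\zeta_{x_iy_ih_\nu}$ by a scalar of modulus $\asymp1$, so $T_X$ is bounded. The functions $\psi_i=\sum_{\nu\ge2}b_\nu(\pi(y_i)\eta_\nu)_{x_i}$ satisfy
\[
\psi_i-1_{x_i}=(\pi(y_i)1-1)_{x_i}-(\pi(y_i)\eta_1)_{x_i}.
\]
Lemma \ref{perturb} shows that $\zeta$ is an atom.

Conversely, an atom is clearly a nonzero element of $\cB_p$. Let $p>2$. Choose a compact neighborhood $U$ whose elements move each point of $\B$ by less than $1/4$ in the Euclidean distance. Let $X$ be a relatively separated $U$-dense set with $T_X$ bounded. For large $L$ put
\[
X_L=\{x\in X:|x^{-1}\cdot o-e_1|<\tfrac12,\ \delta(x\cdot o)\ge e^{-L}\}.
\]
The set $X_LU$ contains all $y$ with $|y^{-1}\cdot o-e_1|<1/4$ and $\delta(y\cdot o)\ge Ce^{-L}$. Since $G$ is unimodular and $X$ is relatively separated, it follows that $\sum_{x\in X_L}\delta(x\cdot o)^n\asymp L$. Apply $T_X$ to random signs on $X_L$ and use Jensen's inequality to get
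\[
\int\Big(\sum_{x\in X_L}|\delta^\tau\zeta_x|^2\Big)^{p/2}d\mu\le CL .
\]
The set $E'=\{\delta\ge e^{-2L}/4\}$ has measure at most $CL$. By H\"older's inequality,
\[
\sum_{x\in X_L}\int_{E'}|\delta^\tau\zeta_x|^2d\mu\le CL .
\]
Let $E=\{z:\re z_1\le0,\ \delta(z)\ge e^{-L}\}$. For $x\in X_L$ we have $xE\subseteq E'$, and $1/2\le|1-\dup z{x^{-1}\cdot o}|\le2$ on $E$. So \eqref{change} gives $\int_E|\delta^\tau\zeta|^2d\mu\le C$, uniformly in $L$. The same argument with $-e_1$ treats the other half of the ball. Hence $\zeta\in\cB_2$.
\end{proof}

\subsection{Arbitrary dense sets}

\begin{proof}[Proof of Theorem \ref{growth}]
After increasing $t$, we may assume that $0<t<t_0$ and that $\zeta$ is in the closure of the polynomials in $\cG_t$. By Lemma \ref{abs}, $T_X$ is bounded for every relatively separated $X$. Given $\eps>0$, Lemma \ref{cyclic} provides finitely many $b_\nu$ and $h_\nu$, and a compact symmetric neighborhood $U$, such that
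\[
\Big\|1-\sum_\nu b_\nu\pi(h_\nu u_\nu)\zeta\Big\|_{\cG_t}<\eps\qquad\text{for all }u_\nu\in U .
\]
If $X$ is $U$-dense, choose $u_{i\nu}\in U$ with $x_ih_\nu u_{i\nu}\in X$, and put $\psi_i=\sum_\nu b_\nu(\pi(h_\nu u_{i\nu})\zeta)_{x_i}$. For small $\eps$, Lemmas \ref{abs} and \ref{perturb} give the first assertion.

For the second, let $t=t_0$, let $(v_i)$ be a maximal $R$-separated set in $\B$, and put
\begin{equation}\label{example}
\zeta(z)=\sum_i\frac{\delta(v_i)^{n+t}}{(1-\dup z{v_i})^{n+2t}} .
\end{equation}
By \eqref{schur}, $\zeta\in\cG_t$. The quotient $\Gamma_{t,t}/\Gamma_{t/2,t/2}$ tends to $0$ as the distance between its arguments grows. So for large $R$ the $i$-th term dominates at $v_i$, and $|\zeta(v_i)|\ge\delta(v_i)^{-t}/2$ (compare \cite{Ro}). By the sub-mean value property,
\begin{equation}\label{lower}
\text{the mean of $\delta^t|\zeta|$ over any ball of radius $R+1$ is bounded below.}
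\end{equation}
If $t=\tau$, this shows that $\zeta\notin\cB_p$.

Let $t=\tau'$, and suppose that $T_X$ is bounded, where $X$ is $U$-dense and $U$ is compact. For $p=1$, use \eqref{change} with $r=1$. By \eqref{lower}, every ball of radius $R+1$ centered on the segment from $o$ to $u=x^{-1}\cdot o$ contributes at least a fixed constant to the integral on the right. Hence $\|\zeta_x\|_1/\delta(x\cdot o)^n\to\infty$ as $x\to\infty$, a contradiction.

For $p>1$, evaluate $T_Xc$ at the points $z$ of the ball of radius $R+1$ about $o$. There $|\zeta_x(z)|\asymp\delta(x\cdot o)^n|\delta^{\tau'}\zeta|(x^{-1}z)$, so duality gives
\begin{equation}\label{row}
\sum_{x\in X}\delta(x\cdot o)^n\,|\delta^{\tau'}\zeta|^{p'}(x^{-1}z)\le C .
\end{equation}
Integrating in $z$ and using \eqref{lower}, we find $\sum_{x\in X}\delta(x\cdot o)^n<\infty$. This contradicts the density of $X$.
\end{proof}

\subsection{Below the threshold}

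\begin{proof}[Proof of Theorem \ref{below}]
Now $t=\tau'<\tau$. The function $\zeta$ in \eqref{example} lies in $\cG_t\subseteq Y$ and is not an atom. We write it as a sum of two atoms.

Choose disjoint countable dense sets $D_1,D_2\subseteq\Sp$, and enumerate their union as $\xi_1,\xi_2,\dots$. Any two of the regions
\[
\Delta_k=\{v\in\B:|1-\dup v{\xi_k}|^2<\delta(v)\}
\]
have a relatively compact intersection. Write $\zeta=\eta_1+\eta_2$ by distributing the terms of \eqref{example}. The $i$-th term goes to $\eta_2$ if the first region $\Delta_k$ containing $v_i$ has $\xi_k\in D_1$. It goes to $\eta_1$ in all other cases.

Let $\xi\in D_\nu$. All but finitely many terms of $\eta_\nu$ have $\delta(v_i)\le|1-\dup{v_i}\xi|^2$. So all its terms satisfy
\[
\delta(v_i)\le C_\xi\big(|1-\dup z\xi|^2+|1-\dup z{v_i}|^2\big)\qquad(z\in\B).
\]
Fix $0<s<\min(t,\tau-t)$. Raise this inequality to the power $s$ and apply \eqref{schur} to $\Gamma_{t+s,t-s}$ and $\Gamma_{t-s,t-s}$. Since $\delta(z)\le2|1-\dup z\xi|$, we get
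\[
|\eta_\nu(z)|\le C_\xi\,\delta(z)^{-t-s}|1-\dup z\xi|^{2s}.
\]
Suppose that $u=x^{-1}\cdot o$ lies on the radius $[0,1)\xi$. Then $|1-\dup{z'}\xi|\le2|1-\dup{z'}u|$, and \eqref{geom} yields
\[
|\delta^\tau(\eta_\nu)_x|\le C_\xi\,\delta(w)^n\,\Gamma_{\tau-t-s,\,s}(\cdot,w),\qquad w=x\cdot o .
\]
By \eqref{schur}, the synthesis operator of $\eta_\nu$ is bounded on every relatively separated set $X$ whose points $x^{-1}\cdot o$ lie on finitely many radii that end in $D_\nu$.

Such sets can be $U$-dense for any $U$. Indeed, take an open, symmetric, relatively compact neighborhood $U_1$ with $U_1^2\subseteq U$. Finitely many of the open sets $(K\cap U_1)\xi$, $\xi\in D_\nu$, cover $\Sp$. So it suffices to multiply each point of a relatively separated $U_1$-dense set on the right by a suitable element of $K\cap U_1$.

Finally, we may choose the $x_i$ with $x_i\cdot o=w_i$ so that all $x_i^{-1}\cdot o$ lie on one radius ending in $D_\nu$. Adjoin these points to the set just constructed. For a large constant $M$, Lemma \ref{perturb} applies to $\pm M+\eta_\nu$ with $\psi_i=(1\pm\eta_\nu/M)_{x_i}$. Thus $M+\eta_1$ and $-M+\eta_2$ are atoms, and their sum is $\zeta$.
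\end{proof}

\subsection{Further remarks}

For $p>2$ the space $Y$ is strictly smaller than $\cA^p_\alpha$. The finite sums of $\sum\pm(1+l(i))^{-1/2}1_{x_i}$, where $w_i\in\Omega_{l(i)}$, are uniformly bounded in $\cB_p$, while the averages of their squared $\cB_2$-norms over the signs are unbounded. By the closed graph theorem, $\cB_p\not\subseteq\cB_2$. So for $p>2$ there is no $\sigma$ for which every nonzero function in $\cA^p_\alpha$ is an atom, because the necessity proof above did not use the hypothesis $\sigma>n+2\tau$.

In Theorem \ref{main} one cannot in general allow all sufficiently dense sets. Let $1<p<2$, and let $\pi$ be isometric on $\cA^p_\alpha$. Then $\zeta=(1-z_1)^{-\tau'}$ lies in $\cA^p_\alpha$, so it is an atom. But \eqref{row} fails at $z=o$ as soon as $X$ contains a family $(x_i)$ with $x_i\cdot o=w_i$ and $x_i^{-1}\cdot o\in[0,1)e_1$.

Our results have dual versions for frames. For $p>1$, the dual of $\cA^p_\alpha$ under the pairing of $\cA^2_{\sigma-n-1}$ is $\cA^{p'}_{p'\tau'-1}$ \cite[Theorem 2.12]{Zhu}. Taking adjoints, $(\zeta,X)$ is an atomic decomposition of the first space if and only if $\{\pi(x)\zeta\}_{x\in X}$ is a Banach frame for the second, with the dual sequence space. Duality interchanges $\tau$ and $\tau'$. Hence, for $1<p<\infty$, Theorem \ref{main} describes the atoms of $\cA^p_\alpha$ when $\sigma>n+2\tau$, and its frame generators (over arbitrarily dense, relatively separated sets) when $n+\tau<\sigma<n+2\tau$.

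The case $\sigma=n+2\tau$ remains open for $p\ne2$. There the series that defines $C_\nu$ diverges, and one would need cancellation between the classes in the proof of Theorem \ref{select}.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. Milman, Approximation of zonoids by zonotopes, \emph{Acta Math.} 162 (1989), 73--141.

\bibitem{Bo} M. Bownik, Selector form of Weaver's conjecture and frame sparsification, arXiv:2405.18235.

\bibitem{CDO} J. G. Christensen, A. H. Darweesh and G. \'Olafsson, Coorbits for projective representations with an application to Bergman spaces, arXiv:1704.02522.

\bibitem{CGO} J. G. Christensen, K. Gr\"ochenig and G. \'Olafsson, New atomic decompositions for Bergman spaces on the unit ball, arXiv:1504.00381.

\bibitem{CO} J. G. Christensen and G. \'Olafsson, New atomic decompositions of Bergman spaces on bounded symmetric domains, arXiv:2004.03684.

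\bibitem{CR} R. R. Coifman and R. Rochberg, Representation theorems for holomorphic and harmonic functions in $L^p$, \emph{Ast\'erisque} 77 (1980), 11--66.

\bibitem{DK} F. Dai and E. Kosov, Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$, arXiv:2612.13781.

\bibitem{FG} H. G. Feichtinger and K. Gr\"ochenig, Banach spaces related to integrable group representations and their atomic decompositions, I, \emph{J. Funct. Anal.} 86 (1989), 307--340.

\bibitem{FS} D. Freeman and D. Speegle, The discretization problem for continuous frames, \emph{Adv. Math.} 345 (2019), 784--813.

\bibitem{HS} D. G. Harris and A. Srinivasan, The Moser--Tardos framework with partial resampling, arXiv:1406.5943.

\bibitem{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012), 1--33.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem, \emph{Ann. of Math.} 182 (2015), 327--350.

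\bibitem{Pap} M. Pap, Properties of the voice transform of the Blaschke group and connections with atomic decomposition results in the weighted Bergman spaces, \emph{J. Math. Anal. Appl.} 389 (2012), 340--350.

\bibitem{Ro} R. Rochberg, Interpolation by functions in Bergman spaces, \emph{Michigan Math. J.} 29 (1982), 229--236.

\bibitem{RVV} J. L. Romero, J. T. van Velthoven and F. Voigtlaender, On dual molecules and convolution-dominated operators, arXiv:2001.09609.

\bibitem{Ros} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970), 273--303.

\bibitem{RT} L. A. Rubel and R. M. Timoney, An extremal property of the Bloch space, \emph{Proc. Amer. Math. Soc.} 75 (1979), 45--49.

\bibitem{VV} J. T. van Velthoven and F. Voigtlaender, Coorbit spaces associated to quasi-Banach function spaces and their molecular decomposition, arXiv:2203.07959.

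\bibitem{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Graduate Texts in Mathematics 226, Springer, 2005.

\end{thebibliography}

\end{document}
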